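# Stable pulses and the onset of breathing in a weakly dissipative semilinear Ginzburg-Landau system

Claude

*Autonomous unpublished manuscript*

**Abstract**

A cubic complex Ginzburg-Landau equation, linearly coupled to a lossy linear equation, describes a fiber with an active and a passive core. Simulations have shown that its exact pulses can turn into breathers. We treat this transition analytically on the infinite line, assuming that gain, loss and filtering are small. The inter-core coupling is not assumed small. For every pulse frequency, we prove that there are exactly three mechanisms of instability and find the border of each. Breathing is caused by amplification of a unique internal mode. In an explicit frequency interval, we prove that this happens while all other modes are damped. In an explicit subinterval, apart from at most finitely many frequencies, we prove that the Hopf bifurcation is supercritical and creates asymptotically stable breathers. Their amplitude is limited by second-harmonic radiation.

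*PACS:* 05.45; 42.65.-k

*Keywords:* Localized pulse, complex Ginzburg-Landau equation, internal mode, breather

## 1. Introduction

Solitary pulses (SPs) of the cubic Ginzburg-Landau (GL) equation are unstable, because the gain that supports them also amplifies their background. One remedy is a quintic term. Another, proposed by Malomed and Winful [1], is to couple the active fiber core to a lossy one. The simplest such model is [2]

$$u_t=\gamma_0u+i\sigma|u|^2u+(\gamma_1+i\gamma_2)u_{xx}+iv,\qquad v_t=-\Gamma v+iu. \tag{1}$$

Related systems describe lasers with frequency-selective feedback [3,4].

Atai and Malomed [2] found exact SPs of eqs. (1). Sakaguchi and Malomed [5] discovered numerically, at $\gamma_1/\gamma_2=0.18$, that these may give way to breathers through a supercritical Hopf bifurcation. To our knowledge, stability in this model has been studied only by balance equations [1] and by numerical methods [2–5], and no theory of the breathers has been given.

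In other perturbed nonlinear Schrödinger (NLS) equations, rigorous stability results are available for stationary pulses [6,7]. Spectral theory for pulsating GL solitons takes their existence as a hypothesis [8]. The closest analytical treatments of breathing concern the parametrically driven NLS equation [9,10], where two discrete modes collide, and singularly perturbed reaction-diffusion systems [11].

Our aim is to determine the stability region of the SPs, and to construct stable breathers, when dissipation is weak. Let $\sigma\gamma_2>0$. Rescaling, with complex conjugation if needed, gives

$$u_t=\varepsilon gu+2i|u|^2u+(i+\varepsilon)u_{xx}+iv,\qquad v_t=-\varepsilon\theta v+iu, \tag{2}$$

where $\varepsilon=\gamma_1/|\gamma_2|$, $\gamma_0=\varepsilon g$ and $\Gamma=\varepsilon\theta$. We label an SP by its frequency $\omega>1$ and by $\theta>0$; these determine $g$. Put $K(\Omega)=\Omega-1/\Omega$, $k^2=K(\omega)$, and

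$$\theta_B=\max_{1\le s<\omega}\frac{k^2/3-K(s)}{s^{-2}-\omega^{-2}},\qquad \theta_F=\frac{\omega(\omega^2+1)}6 .$$

These are the background threshold and the fold of the SP family. A third function, $\theta_H(\omega)$, is defined in eq. (10). "Stable" means nonlinearly asymptotically stable in $H^1\times H^1$, up to shifts of phase, position and time.

**Theorem 1.** *If $\max(\theta_B,\theta_H)<\theta<\theta_F$, the SP is stable for all sufficiently small $\varepsilon>0$. If $\theta<\max(\theta_B,\theta_H)$ or $\theta>\theta_F$, it is linearly unstable for all such $\varepsilon$.*

**Theorem 2.** *For $1.8\le\omega\le2.5$, one has $\theta_B<\theta_H<\theta_F$. For $\omega$ close to $1$, and for large $\omega$, one has $\theta_H<\theta_B$.*

**Theorem 3.** *Let $\theta_B<\theta_H<\theta_F$ and let $\varepsilon$ be small. Then breathers bifurcate from the SP at $\theta_c=\theta_H+O(\varepsilon^2)$. If $\omega$ lies in $(1,2]\cup[3.6,\infty)$, outside a finite set, they exist and are stable for $\theta$ slightly below $\theta_c$, with amplitude (21). In particular, stable breathers exist for all but finitely many $\omega\in[1.8,2]$.*

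Theorem 1 is proved in section 2, and the other two in section 3. Two ideas come from the theory of conservative solitons: the birth of an internal mode from the NLS edge resonance [6,12,13], and its damping by second-harmonic radiation, known as the Fermi golden rule [12,14,15].

For $\varepsilon>0$, the linear part of (2) generates an analytic semigroup, so two standard results apply [16,17]. First, an SP is stable if its spectrum consists of the double zero due to the symmetries and a part in $\mathrm{Re}\,\lambda\le-c<0$. Second, if in addition one simple pair of eigenvalues crosses the imaginary axis, there is an attracting center manifold. Modulo the symmetries, the flow on it has the Hopf normal form $\dot z=\lambda z+\ell|z|^2z+\dots$

## 2. Stationary solitary pulses

### 2.1. Stability of the zero background

The exact SP [2] is $U\equiv(u,v)=\Phi e^{i\omega t}$, with $\Phi=(\phi,\,i\phi/(\Gamma+i\omega))$ and $\phi=u_0[\mathrm{sech}(k_\varepsilon x)]^{1+i\mu}$. Substitution gives

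$$\varepsilon(2-\mu^2)=3\mu,\qquad 2u_0^2=k_\varepsilon^2(2-\mu^2+3\varepsilon\mu),$$

$$(i+\varepsilon)(1+i\mu)^2k_\varepsilon^2=i\omega-\gamma_0+(\Gamma+i\omega)^{-1}. \tag{3}$$

The solution is analytic in $\varepsilon$, with $\mu\approx2\varepsilon/3$, $u_0\approx k_\varepsilon\approx k$, and

$$g=k^2/3+\theta/\omega^2+O(\varepsilon^2). \tag{4}$$

At $\varepsilon=0$, therefore, $\partial g/\partial\omega=2(\theta_F-\theta)/\omega^3$.

A linear wave $e^{i\Omega t+iQx}$ is neutral when

$$g=Q^2+\frac{\theta}{\Gamma^2+\Omega^2},\qquad Q^2=\frac{\Omega}{\Gamma^2+\Omega^2}-\Omega .$$

As $\varepsilon\to0$, these waves fill the *bands* $0<\Omega\le1$ and $\Omega\le-1$, and the first band requires $g\ge\theta$. All waves decay for $g<0$, and the slower decay rate tends to $\Gamma$ as $Q\to\infty$. Hence the background is exponentially stable at small $\varepsilon$ if

$$g<K(s)+\theta/s^2\quad\text{for all }s\ge1. \tag{5}$$

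If the opposite strict inequality holds for some $s$, the wave with $\Omega=-s$ grows at the rate $\varepsilon[g-K(s)-\theta/s^2]/K'(s)+o(\varepsilon)$.

By (4), the conditions (5) with $s<\omega$ amount to $\theta>\theta_B$. Those with $s\ge\omega$ follow from $\theta<\theta_F$, since $K(s)/3+\theta/s^2$ then increases for $s\ge\omega$.

The choice $s=1$ gives $g<\theta$, that is, $\theta>\omega/3$. This also rules out the SPs with $-1<\omega<0$, for which (4) gives $g>\theta$. Finally, the identity $K(s)+\theta/s^2-\theta=(1-s^{-2})(s-\theta)$ shows that $\theta_B=\omega/3$ for $\omega\le3$.

### 2.2. Internal modes

Perturb $\Phi$ by $ae^{\lambda t}+\bar be^{\bar\lambda t}$, where $a=(f,\tilde f)$ and $b=(h,\tilde h)$. Then

$$(\lambda+i\omega-\gamma_0)f=(i+\varepsilon)f_{xx}+4i|\phi|^2f+2i\phi^2h+i\tilde f,\qquad(\lambda+i\omega+\Gamma)\tilde f=if. \tag{6}$$

The equations for $b$ follow by exchanging $f$ and $h$ and conjugating all coefficients except $\lambda$.

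Put $y=kx$, $S=\mathrm{sech}\,y$ and $T=\tanh y$. Norms, scalar products and primes on fields refer to $y$. In this subsection $\varepsilon=0$, $\lambda=-i\Lambda$ and $\Omega_\pm=\omega\pm\Lambda$. Eliminating $\tilde f=f/\Omega_-$ and $\tilde h=h/\Omega_+$, we obtain for $\Psi=(f,h)$

$$M(\alpha^2,\nu^2)\Psi\equiv-\Psi''+\mathrm{diag}(\alpha^2,\nu^2)\Psi-S^2B\Psi=0,\qquad B=\begin{pmatrix}4&2\\2&4\end{pmatrix}, \tag{7}$$

where $\alpha^2=K(\Omega_-)/k^2$ and $\nu^2=K(\Omega_+)/k^2$. For $\Lambda>0$, the continuous spectrum has two gaps, $0<\Lambda<\omega-1$ and $\omega<\Lambda<\omega+1$. We write

$$F=\|f\|^2,\quad H=\|h\|^2,\quad P=\|h'\|^2-\|f'\|^2,\quad\mathcal N=\|a\|^2-\|b\|^2 .$$

Let $n_e$ and $n_o$ count the negative eigenvalues of $M$ on even and odd functions. Both are nonincreasing in $\alpha^2$ and $\nu^2$. Recall that the negative eigenvalues of $-\partial_y^2-l(l+1)S^2$ are $-(l-j)^2$, for integers $0\le j<l$, with parity $(-1)^j$.

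**Lemma 1.**

*(a) All eigenvalues $\Lambda$ are real, zero has algebraic multiplicity four, and $\mathcal N>0$ for $\Lambda>0$.*

*(b) If $\alpha^2\le0<\nu^2$, no nonzero solution of (7) vanishes at both infinities. If $\alpha=0$ and $\nu^2>0$, a nonzero bounded solution exists only for $\nu^2=2$, and $n_e(0,2)=1$.*

*(c) The first gap contains exactly one eigenvalue $\Lambda(\omega)$. It is simple and analytic in $\omega$, and its eigenfunction is even.*

*Proof.* (a) We use the Vakhitov-Kolokolov argument [18]. The vectors $\mathbf p=a+b$ and $\mathbf q=a-b$ satisfy $L_+\mathbf p=\Lambda\mathbf q$ and $L_-\mathbf q=\Lambda\mathbf p$, where

$$L_\pm=\begin{pmatrix}-\partial_x^2+\omega-(4\pm2)\phi^2&-1\\-1&\omega\end{pmatrix}.$$

Eliminating the second component shows that $L_-\ge0$ with kernel $\Phi$, while $L_+$ has one negative eigenvalue and kernel $\Phi_x$. Also, $L_+\Phi_\omega=-\Phi$. The power $N=\int|\Phi|^2dx=2k(1+\omega^{-2})$ obeys

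$$\frac{N_\omega}{N}=\frac{(\omega^2-1)^2+4}{2\omega(\omega^4-1)}>0,$$

so $L_+\ge0$ on $\Phi^\perp$.

For $\Lambda\ne0$ we have $\mathbf p\perp\Phi$. Thus $\Lambda(\mathbf p,\mathbf q)=(\mathbf p,L_+\mathbf p)\ge0$ and $\Lambda(\mathbf q,\mathbf p)=(\mathbf q,L_-\mathbf q)>0$. It follows that $\Lambda$ is real and $\Lambda\mathcal N>0$. The two Jordan chains at zero have length two, since $N_\omega>0$ and $(\Phi_x,L_-^{-1}\Phi_x)>0$.

(b) The solution vanishing at $+\infty$ is unique up to a factor, so a localized one is even or odd. For $y>0$, write it as $\sum c_mS^m$ in the even case and $T\sum c_mS^m$ in the odd case, with $m=\nu,\nu+2,\dots$ and $c_\nu=(0,1)$. Then

$$[(m+2)^2-\mathrm{diag}(\alpha^2,\nu^2)]c_{m+2}=[m(m+1)-B]c_m,$$

with $(m+1)(m+2)$ replacing $m(m+1)$ in the odd case. Here $c_{\nu+2}\neq0$. The later step matrices are invertible, because $B$ has eigenvalues 2 and 6, and they tend to the identity. The series in $S^2$ therefore has radius of convergence 1. But the equation is singular only at $S^2=0,1,\infty$, and parity makes the sum regular at $S^2=1$. This is a contradiction.

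Now let $\alpha=0$. Taking $h=0$ shows that $n_e,n_o\ge1$. Diagonalizing $B$ gives $n_e(0,0)=2$ and $n_o(0,0)=1$.

Suppose that a bounded solution of some parity exists at $\nu_0^2$. Its component $h$ is nonzero. Cut it off slowly at large $|y|$ and adjoin it to the negative eigenspace at $\nu_0^2$. For any $\nu^2<\nu_0^2$, the form of $M(0,\nu^2)$ is negative on this larger space once the cutoff is far enough out. So the count jumps at $\nu_0^2$. The bounds above leave room for only one jump. It is supplied at $\nu^2=2$ by the NLS resonance [19]

$$\Psi^0=(f^0,h^0)=(T^2,-S^2).$$

(c) At an eigenvalue, the $\Lambda$-derivative of the form of $M$ is $-\mathcal N/k^2<0$. Hence each eigenvalue raises the corresponding count by its multiplicity as $\Lambda$ increases.

In the first gap $\alpha^2+\nu^2<2$, since $K$ is concave. The test function $(S',S')$ then gives $n_o=1$ throughout, so there are no odd modes.

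The operator $M$ has the same counts as $\begin{pmatrix}L_+&-\Lambda\\-\Lambda&L_-\end{pmatrix}$. For small $\Lambda$, the even zero eigenvalue of the latter moves to $\Lambda^2N_\omega/2N+o(\Lambda^2)>0$, so $n_e=1$. Near $\Lambda=\omega-1$, part (b) gives $n_e=2$. Thus there is exactly one even mode. It is algebraically simple because $\mathcal N\ne0$, and hence analytic in $\omega$. ∎

We call this the *internal mode*. For any real eigenfunction, put

$$p=f+h,\quad q=f-h,\quad E=\tfrac12(\nu^2+\alpha^2),\quad\delta=\tfrac12(\nu^2-\alpha^2).$$

Equation (7) becomes $A_+p=\delta q$, $A_-q=\delta p$, where $A_\pm=-\partial_y^2+E-(4\pm2)S^2$. Multiply these equations by $q$ and $p$, integrate, and eliminate $\int S^2pq$. The result is

$$P=E(p,q)+\tfrac\delta2\left(\|q\|^2-3\|p\|^2\right)=\alpha^2F-\nu^2H-4\delta(f,h). \tag{8}$$

### 2.3. The stability region

Let $D(U)=\int(g|u|^2-k^2|u'|^2-\theta|v|^2)\,dy$. For any $\varepsilon$, eqs. (6) imply the exact identity

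$$\mathcal N\,\mathrm{Re}\,\lambda=\varepsilon R,\qquad R\equiv D(a)-D(b). \tag{9}$$

At $\varepsilon=0$,

$$R=(g-\theta/\Omega_-^2)F-(g-\theta/\Omega_+^2)H+k^2P .$$

For the internal mode, (4) turns this into $R=Z(\theta_H-\theta)$, where

$$\theta_H=\frac{k^2}{Z}\Big[P+\frac{F-H}3\Big],\qquad Z=(\Omega_-^{-2}-\omega^{-2})F+(\omega^{-2}-\Omega_+^{-2})H>0. \tag{10}$$

The internal mode is therefore amplified for $\theta<\theta_H$ and damped for $\theta>\theta_H$.

**Lemma 2.** *If $\theta>\omega/3$, then $R<0$ for every mode in the second gap.*

*Proof.* Here $-1<\Omega_-<0$ and $\nu^2>K(2\omega)/k^2>2$. Using $\theta/\omega^2<g<\theta$ and $1/|\Omega_-|>k^2\alpha^2$, we find

$$R<k^2(P-\theta k^2\alpha^4F).$$

Suppose that $\delta<0$. Since $M\ge\nu^2-4$, we have $\nu^2\le4$, which forces $\omega^2>7/4$. Then $\theta k^2\nu^2>(4\omega^2-1)/6>1$. By (8), $P\le(\alpha^2+4\delta^2/\nu^2)F\le\alpha^4F/\nu^2$, so $R<0$.

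Suppose that $\delta\ge0$. It suffices to show that $P\le0$. If $A_-\ge m>0$, then $q=\delta A_-^{-1}p$ and (8) give

$$2P\le\delta\|p\|^2\left(2E/m+\delta^2/m^2-3\right).$$

For an odd mode, $m=E>\delta$, and the bracket is negative. An even mode is the ground state of $M$, because $n_e(0,2)=1$. The test functions $(S^2,S^2)$ and $(S^{3/2},0)$ then give $E\ge4$ and $\alpha^2\ge39/16$. Thus $m=E-1\ge3$ and $\delta\le m-7/5$, and the bracket is again negative. ∎

*Proof of Theorem 1.* We begin with the four eigenvalues near zero. In each parity, one stays at zero by symmetry. To find the other, linearize an exact balance law at the SP and apply it to the continuation of the generalized eigenvector.

In the even case, use $d\|U\|^2/dt=2\varepsilon D(U)$ and the vector $\Phi_\omega$. This gives

$$\lambda_e=-\frac{2\varepsilon}{N_\omega}\frac{\partial g}{\partial\omega}\int\phi^2dx+O(\varepsilon^2),$$

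which has the sign of $\theta-\theta_F$.

In the odd case, use

$$\frac d{dt}\,\mathrm{Im}\!\int\bar U\cdot U_x\,dx=2\varepsilon\,\mathrm{Im}\!\int(g\bar uu_x-\bar u_xu_{xx}-\theta\bar vv_x)\,dx.$$

The generalized eigenvector is $i(\psi,\psi/\omega-\phi_x/\omega^2)$, with $\psi=K'(\omega)x\phi/2$. In units of $\int\phi^2dx$, the variations of the two imaginary parts along it are

$$\frac{K'(\omega)^2}{2}+\frac{2k^2}{3\omega^3}>0,\qquad-\frac{k^2K'(\omega)}3-\frac{2\theta k^2}{3\omega^3}<0.$$

So the odd eigenvalue is negative, and there is no drift instability.

All the instability claims are now proved. It remains to show that, for $\theta_B<\theta<\theta_F$, no other eigenvalue has $\mathrm{Re}\,\lambda\ge0$. Suppose that such eigenvalues exist along a sequence $\varepsilon\to0$, with $\theta$ converging inside this interval. By symmetry, take $\mathrm{Im}\,\lambda\le0$.

Equations (6) reduce to $-\Psi''+\mathrm{diag}(\alpha^2,\nu^2)\Psi=V_\varepsilon\Psi$. Here $V_\varepsilon\to S^2B$ with uniform exponential decay,

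$$k^2\alpha^2=\frac{\lambda+i\omega-\gamma_0+(\lambda+i\omega+\Gamma)^{-1}}{i+\varepsilon}, \tag{11}$$

and $\nu^2$ is obtained by replacing $i$ with $-i$. Since the background is stable, we may take $\mathrm{Re}\,\alpha,\mathrm{Re}\,\nu>0$.

Normalize $\sup|\Psi|=1$. The Dirichlet Green function on $y>Y$, with source at $y_1$, is bounded by $y_1-Y$ for all such $\alpha$ and $\nu$. For a fixed large $Y$, therefore, $\max_{|y|\le Y}|\Psi|\ge1/2$. The whole-line Green function gives $f=O(1/|\alpha|)$ and $h=O(1/|\nu|)$, so $\lambda$ stays bounded. Along a subsequence, $\lambda$ converges and $\Psi$ has a nonzero local limit, in which $h$ decays. There are four cases.

1. *The limit of $\alpha$ has positive real part.* Then $\Psi$ converges in $H^1$ to an eigenfunction of (7). Zero and the internal mode are isolated eigenvalues whose continuations have been counted. The second gap is excluded by (9) and Lemma 2.

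2. *The limit of $\alpha$ is imaginary and nonzero.* Then $f\sim C_\pm e^{-\alpha|y|}$ as $y\to\pm\infty$. Constancy of the flux $\mathrm{Im}(\bar\Psi\cdot\Psi')$ forces $C_\pm=0$, contrary to Lemma 1(b).

3. *$\alpha\to0$.* The limit is bounded and $\Omega_-=\pm1$, so $\nu^2\ne2$. This also contradicts Lemma 1(b).

4. *$\alpha\to\infty$, that is, $\lambda\to-i\omega$.* Then $f\to0$, and the limit $h$ is a bound state in the potential $-4S^2$ with $\nu^2=K(2\omega)/k^2>2$. Hence $h\propto S^\nu$ with $\nu(\nu+1)=4$. This requires $\omega>2$, so $k^2>3/2$ and $\theta>2/3$. By (6), $\|f\|=o(\|\tilde f\|)$ and $\tilde f\to-2k^2S^2h$ as a distribution. Thus $\liminf\|\tilde f\|\ge\frac32k^2\|h\|$. Since $\|h'\|<\|h\|$, we get $\mathcal N>0>R$, contrary to (9).

This proves Theorem 1. ∎

## 3. Breathers and their stability

### 3.1. Location of the Hopf border

Here we prove the first part of Theorem 2. The internal mode is not known in closed form, so we estimate it using the solvable operator $A_+$.

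Put $\eta=1-E$ and $\Pi=\Omega_+\Omega_->2\omega-1$. In the first gap,

$$\eta=\frac{\Lambda^2}{(\omega^2-1)\Pi}\le\frac{\omega-1}{(\omega+1)(2\omega-1)}\le\frac19,$$

$$\frac\eta{\delta^2}=\frac{(\omega^2-1)\Pi}{\omega^2(1+\Pi)^2}\le\frac{(\omega^2-1)(2\omega-1)}{4\omega^4}\le\frac9{64}. \tag{12}$$

Both maxima are at $\omega=2$. As $\Lambda$ grows, $\alpha^2$ decreases, while $\nu^2$ and $\delta$ increase.

On even functions, $A_+$ has the eigenvalue $-(3+\eta)$, with eigenfunction $S^2$, and the continuum $s=E+\kappa^2$. The continuum eigenfunctions are

$$\frac{e^{i\kappa y}(3T^2-3i\kappa T-1-\kappa^2)}{\sqrt{2\pi(1+\kappa^2)(4+\kappa^2)}} .$$

The spectral measure of $S$ therefore has discrete mass $3\pi^2/16$ and continuous part

$$dm_S=\frac\pi8\,\frac{1+\kappa^2}{4+\kappa^2}\,\mathrm{sech}^2\frac{\pi\kappa}2\,d\kappa,\qquad\kappa\in\mathbb R.$$

From $\|S\|^2$ and $(S,A_+S)$ we get $\int dm_S=2-3\pi^2/16$ and $\int\kappa^2dm_S=3\pi^2/4-22/3$. Comparison of Taylor coefficients gives

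$$(1+\kappa^2/4)\cosh^2(\pi\kappa/2)\ge(1+\kappa^2)(1+1.44\kappa^2)(1+\kappa^2/8)^2 .$$

Hence, for $\beta>0$,

$$\int\frac{(1+\kappa^2/8)^2}{\kappa^2+\beta^2}\,dm_S\le\frac{\pi^2}{32\beta(1+1.2\beta)}. \tag{13}$$

**Step 1: an upper bound on $\alpha$.** Put $G=A_+-\delta^2A_+^{-1}$. On even functions, $G$ is invertible and has one negative eigenvalue. Completing the square in $p$ shows that $n_e-1$ is the number of negative even eigenvalues of $G+4S^2$.

Take $(\alpha^2,\nu^2)=(0.11,1.71)$, so that $E=0.91$ and $\delta=0.8$. As in Bazley's method [20], we bound the potential below by a rank-one term. By the Schwarz inequality,

$$4\int S^2q^2dy\ge\frac{(\chi,q)^2}{n},\qquad\chi=S^2+2S^3,\quad n=\frac{11}6+\frac\pi2<3.405 .$$

Thus $G+4S^2\ge0$ provided that $(\chi,G^{-1}\chi)\le-n$. Since $4S^3=-(A_++\eta)S$,

$$(\chi,G^{-1}\chi)=-\frac{\frac34\left(\frac43+\frac{3\pi}4\right)^2}{3.09-0.64/3.09}+\frac14\int\Big[\kappa^2+1.09+\frac{0.39605}{\kappa^2+0.11}+\frac{0.25205}{\kappa^2+1.71}\Big]dm_S .$$

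The first term is below $-3.541$. The two moments and (13) bound the four parts of the integral by $0.069$, $0.163$, $0.264$ and $0.023$. So $(\chi,G^{-1}\chi)<-3.41$, and $n_e(0.11,1.71)=1$.

At the value of $\Lambda$ where $\alpha^2=0.11$, (12) gives $\delta\ge0.8$, hence $\nu^2\ge1.71$ and $n_e=1$. By the counting in Lemma 1(c), the internal mode satisfies, for every $\omega>1$,

$$\alpha^2\le0.11,\quad\nu^2\ge1.71,\quad\delta\ge0.8,\quad\Omega_-\le1+0.11(\omega-1). \tag{14}$$

The last bound uses the concavity of $K$.

**Step 2: a lower bound on $\alpha$.** For the rest of this subsection, $1.8\le\omega\le2.5$. At the value of $\Lambda$ where $\alpha^2=1/18$, we have $\Omega_-\ge1+k^2/36$. Therefore

$$\nu^2\le\frac{K(2\omega-1)}{k^2}-\frac1{36}\le2-\frac3{14}-\frac1{36}<1.758 .$$

Take $f_*=S^{1/4}-\frac23S^{9/4}$ and $h_*=S^{5/4}+S^{9/4}$. The integrals $I_m=\int S^mdy$ follow from the beta-function values $I_{1/2}\approx5.24412$ and $I_{3/2}\approx2.39628$, and from $I_{m+2}=mI_m/(m+1)$. They give

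| $\psi$ | $\int\psi^2$ | $\int\psi'^2$ | $\int S^2\psi^2$ |
|---|---|---|---|
| $f_*$ | 3.4683 | 0.3547 | 0.5373 |
| $h_*$ | 5.8722 | 3.7269 | 4.5067 |

and $\int S^2f_*h_*=1.2598$. On the span of $(f_*,0)$ and $(0,h_*)$, the form of $M(1/18,1.758)$ has the matrix

$$-\begin{pmatrix}1.602&2.520\\2.520&3.977\end{pmatrix},$$

with errors below $10^{-3}$ in the entries. It is negative definite, so $n_e=2$. Hence the internal mode satisfies

$$\alpha^2>1/18,\qquad\nu^2<1.758,\qquad\delta<0.852 . \tag{15}$$

**Step 3: a spectral representation.** Let $dm$ be the spectral measure of $q$ for $A_+$, and let $r=\delta/s$. Since $p=\delta A_+^{-1}q$, eq. (8) gives

$$F=\int\frac{(1+r)^2}4dm,\quad H=\int\frac{(1-r)^2}4dm,\quad P=\int\Big[\alpha^2r+\frac\delta2(1-r)(1+3r)\Big]dm .$$

On the continuum, denoted by a subscript $c$, we have $0<r<1$. The discrete mass $m_0$ is positive, because $(G+4S^2)q=0$. It sits at $r=-\rho$, where $\rho=\delta/(3+\eta)\in(0.2588,0.284)$. There the integrand of $P$ equals

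$$P_0=\rho\left[\tfrac32(4-\nu^2)(1+\rho)-4\right]=\rho\left[(2-\nu^2)(1+\rho)-\tfrac12\alpha^2(1-\rho)\right]. \tag{16}$$

**Step 4: $\theta_H>\theta_B$.** We must show that $R>0$ at $\theta=\omega/3$. There

$$\frac R{k^2}=P+c_1\alpha^2F-c_2H\equiv\int w\,dm,\qquad c_1=\frac\omega{3\Omega_-},\quad c_2=\frac{\omega(1-\Omega_+^{-2})}{3k^2}. \tag{17}$$

By (14), $c_1>0.55$. Also, $c_2<4\omega^3/[3(\omega+1)(2\omega-1)^2]<0.411$. The first form of (16), with (15), gives

$$-w(-\rho)<0.099+0.8425\rho-3.26\rho^2\equiv W_- .$$

This bound decreases over the allowed range of $\rho$. On the continuum, with $X=\kappa^2+\alpha^2$,

$$s^2w=\Big(\frac\delta2-\frac{c_2}4+\frac{c_1\alpha^2}4\Big)X^2+[2\delta^2+\delta\alpha^2(1+c_1)]X+\alpha^2\delta^2(1+c_1)\ge2\delta^2(\kappa^2+\beta^2),$$

where $\beta^2=1.775\alpha^2$.

Since $A_-S=-\eta S$, we have $(S,\delta p+\eta q)=0$. Split this relation into its discrete and continuous parts and apply the Schwarz inequality:

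$$\frac{3\pi^2}{16}(\delta\rho-\eta)^2m_0\le\int_cw\,dm\cdot\int\frac{(\delta^2+\eta s)^2}{s^2w}\,dm_S .$$

From (12),

$$\frac{\eta}{\delta^2+\eta E}\le\frac18,\qquad\frac{\delta\rho-\eta}{\delta^2+\eta E}\ge\frac9{56}.$$

Using (13), we obtain $\int_cw\,dm\ge W_+m_0$, where $W_+=12(9/56)^2\delta^2\beta(1+1.2\beta)$. There are two cases.

- If $0.8\le\delta\le0.83$, then $\alpha^2\ge1-\delta-9\delta^2/64>0.0731$. This gives $W_+>0.102$, while $W_-<0.099$.
- If $\delta\ge0.83$, then $\rho>0.268$ and $\alpha^2>1/18$. This gives $W_+>0.092$, while $W_-<0.091$.

In both cases $R>0$.

**Step 5: $\theta_H<\theta_F$.** At $\theta=\theta_F$, we have $R/k^2=P+(F-H)/3-b_1F-b_2H\equiv\int w_F\,dm$, where

$$b_1=\frac{\omega^2+1}6\Big(1-\frac{\omega\alpha^2}{\Omega_-}\Big)>0.5667,\qquad b_2=\frac{\omega^2+1}{6(\omega^2-1)}\Big(1-\frac{\omega^2}{\Omega_+^2}\Big)>0.132 .$$

To get these bounds, insert $\alpha^2/\Omega_-\le0.11$ and $\Omega_+\ge1.89\omega-0.89$. The resulting expressions are smallest at $\omega=1.8$ and $\omega=2.5$, respectively. The second form of (16) gives

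$$w_F(-\rho)=\Big(P_0-\frac\rho3\Big)-\frac{b_1(1-\rho)^2}4-\frac{b_2(1+\rho)^2}4<0.006-0.072-0.052=-0.118 .$$

Since $b_1-1/3-\alpha^2>0.144\delta$, on the continuum

$$w_F\le\delta\left[\tfrac12(1-r)(1+3r)-0.144r\right]\le0.52\,\delta(1/r-r).$$

The last step is the inequality $0.5r+1.376r^2-1.5r^3\le0.52$.

Now $\delta(1/r-r)$ is the spectral multiplier of $G$. Also $(q,Gq)=-4\int S^2q^2\le-8m_0/3$, by the Schwarz inequality. With (12) and (14), this gives

$$\int_c\delta(1/r-r)\,dm\le\left(\tfrac13+\eta-\delta\rho\right)m_0<0.218\,m_0 .$$

Thus $R/k^2<(0.114-0.118)m_0<0$, as required. ∎

For comparison, the Hopf point found in [5] has $\varepsilon=0.18$, $\Gamma=0.2$ and $\gamma_0\approx0.156$. By (3), this means $\omega\approx2.50$ and $\theta\approx1.11$. Inserting the trial mode $(f_*,-0.634h_*)$, with $\alpha=1/4$, into (10) gives $\theta_H(2.5)\approx1.17$. This value is an estimate without an error bound, and the proofs do not use it.

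### 3.2. Small and large pulses

Let $\zeta=\omega-1$ as $\omega\to1$, and $\zeta=1/\omega$ as $\omega\to\infty$. In both limits, the definitions of $\alpha$ and $\nu$ give $\nu^2=2-\zeta+O(\zeta^2+\alpha^2)$.

Near $(\alpha,\nu^2)=(0,2)$, eq. (7) has solutions $\Psi_\alpha=S^\alpha(1,0)+\dots$ and $\Psi_\nu=S^\nu(0,1)+\dots$ on $y\ge0$, analytic in the parameters. We solve the evenness condition $(\Psi_\alpha+c\Psi_\nu)'(0)=0$ for $(c,\nu^2)$, starting from $\Psi^0$.

The Jacobian is nonsingular. Indeed, pairing the variational equation with $\Psi^0$ forces the variation of $\nu^2$ to vanish, and Lemma 1(b) then does the same for $c$. We obtain a branch $\Psi=\Psi^0+O(\alpha(1+|y|))$.

The identity $\alpha^2(f,f^0)+(\nu^2-2)(h,h^0)=0$ gives $\nu^2=2-3\alpha/2+O(\alpha^2)$. By uniqueness, the internal mode lies on this branch, with

$$\alpha=2\zeta/3+O(\zeta^2).$$

Consequently $\alpha F\to1$, $H\to4/3$ and $(f,h)\to-2/3$, so $P\to0$ by (8). Expression (17) tends to $-8/9$ as $\omega\to1$, and to $2/9-4/9$ as $\omega\to\infty$. In both limits $\theta_H<\omega/3\le\theta_B$. This completes the proof of Theorem 2. ∎

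### 3.3. Stable breathers

We now prove Theorem 3. The continuation $\lambda$ of the internal eigenvalue is analytic in $(\varepsilon,\theta)$. Complex conjugation, combined with $t\to-t$, reverses the sign of $\varepsilon$ in (2). So $\mathrm{Re}\,\lambda$ is odd in $\varepsilon$, and

$$\mathrm{Re}\,\lambda=\varepsilon Z(\theta_H-\theta)/\mathcal N+O(\varepsilon^3). \tag{18}$$

It crosses zero transversally at $\theta_c=\theta_H+O(\varepsilon^2)$. By section 2.3, the rest of the spectrum is stable, apart from the two symmetry modes. The Hopf theorem yields even, localized solutions that are periodic in time up to a phase factor. These are the breathers.

To find the sign of $\mathrm{Re}\,\ell$, expand the center manifold at $\theta_c$:

$$U=e^{i\vartheta}\left[\Phi+k\left(za+\bar z\bar b+|z|^2U_0+z^2a_2+\bar z^2\bar b_2+\dots\right)\right],\qquad\dot\vartheta=\omega+\omega_2|z|^2+\dots$$

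Both second-order problems become singular as $\varepsilon\to0$, so we must control their limits.

**The mean correction.** The component of the source along $i\Phi$ is removed by the choice of $\omega_2$. The only remaining small divisor is $\lambda_e$, which is exactly of order $\varepsilon$.

At $\varepsilon=0$ the source is purely imaginary. It then has no component along $\Phi_\omega$, since that component is measured by $\mathrm{Re}(\Phi,\cdot)$. By analyticity, the component divided by $\lambda_e$ is $O(\varepsilon)$. Thus $U_0$ and $\omega_2$ have finite limits.

In the limit, $L_-\mathrm{Im}\,U_0=0$, so $U_0$ is real up to a removable multiple of $i\Phi$. It follows that $U_0$, $\omega_2$ and the direct cubic term contribute only to $\mathrm{Im}\,\ell$ in the limit.

**The second harmonic.** Let $\Psi_2=(f_2,h_2)$ collect the first components of $a_2$ and $b_2$. At $\varepsilon=0$ it obeys

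$$M(K_{-2},K_2)\Psi_2=J(\Psi)\equiv2S\,(f^2+2fh,\;h^2+2fh), \tag{19}$$

where $K_{\pm2}=K(\omega\pm2\Lambda)/k^2$. By (14), $2-\omega<\omega-2\Lambda\le1.78-0.78\omega$. For $\omega\in(1,2]\cup[3.6,\infty)$, the frequency $\Omega=\omega-2\Lambda$ thus lies inside a band, and $K_{-2}=-Q^2$ with $Q>0$.

For $\varepsilon>0$, eq. (11) gives $K_{-2}$ the imaginary part $\varepsilon(g-k^2Q^2-\theta/\Omega^2)/k^2+o(\varepsilon)$. It is negative because the background is stable. This selects the outgoing condition

$$f_2\sim Ce^{iQ|y|}\qquad(|y|\to\infty).$$

The solutions $\Psi_2$ are uniformly bounded as $\varepsilon\to0$. Otherwise, dividing by their suprema would produce a homogeneous outgoing solution, which case 2 of section 2.3 excludes. They therefore converge locally uniformly to the unique outgoing solution of (19).

Project the $z^2\bar z$ terms on the adjoint eigenvector, which is $(a,-b)$ at $\varepsilon=0$. The second harmonic contributes $2ik^2\mathcal N^{-1}\int J\cdot\Psi_2\,dy$ to $\ell$. Multiplying (19) by $\bar\Psi_2$ and integrating gives $\mathrm{Im}\int J\cdot\Psi_2\,dy=2Q|C|^2$. Hence

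$$\lim_{\varepsilon\to0}\mathrm{Re}\,\ell=-4k^2Q|C|^2/\mathcal N. \tag{20}$$

If $C\ne0$, the bifurcation is supercritical and the breathers are stable. By (18), their amplitude obeys

$$|z|^2\simeq\frac{\varepsilon Z\,(\theta_c-\theta)}{4k^2Q|C|^2}, \tag{21}$$

where the limit $\theta\to\theta_c$ is taken before $\varepsilon\to0$.

**The radiation does not vanish.** The outgoing problem is a uniquely solvable Fredholm equation with analytic coefficients. So $C(\omega)$ is analytic on neighborhoods of $(1,2]$ and $[3.6,\infty)$. It suffices to show that $C\ne0$ for small $\zeta$ in both limits of section 3.2.

Define

$$\Psi_2^0=(f_2^0,h_2^0)=(S^3-S,\;S^3),\qquad\Xi=e^{iy}(S^2+2iT,\;S^2),$$

$$\Upsilon=e^{iy}(4S-2S^3,\;2S-2S^3+2iST).$$

Here $\Xi$ is an NLS scattering state [19]. Direct differentiation gives

$$M(-1,3)\Psi_2^0=J(\Psi^0),\qquad M(-1,3)\Xi=0,\qquad M(0,2)\Upsilon=(\partial J/\partial\Psi)^{\mathsf T}\big|_{\Psi^0}\,\Xi .$$

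Put $\Delta_{-2}=K_{-2}+1$, $\Delta_1=\nu^2-2$ and $\Delta_2=K_2-3$. Up to $O(\zeta^2)$,

$$(\Delta_{-2},\Delta_1,\Delta_2)=\begin{cases}(-1,-1,-3)\,\zeta,&\omega\to1,\\(2,-1,-2)\,\zeta,&\omega\to\infty.\end{cases}$$

Suppose that $C=0$ along a sequence $\zeta\to0$. Then $\Psi_2$ decays exponentially, uniformly in $\zeta$, and tends to $\Psi_2^0$ by uniqueness. Pairing (19) with $\Xi$ gives

$$\int\Xi\cdot J(\Psi)=\Delta_{-2}\int\Xi_1f_2^0+\Delta_2\int\Xi_2h_2^0+o(\zeta).$$

On the other hand, $\int\Xi\cdot J(\Psi^0)=0$. Expanding $J$ about $\Psi^0$ therefore gives

$$\int\Xi\cdot J(\Psi)=\int\Upsilon\cdot M(0,2)\Psi+O(\zeta^2)=-\Delta_1\int\Upsilon_2h^0+O(\zeta^2).$$

Let $j_n=\int S^ne^{iy}dy$. Then $j_1=j_3=\pi\,\mathrm{sech}(\pi/2)$, $j_5=5j_1/6$ and $\int iTS^ne^{iy}dy=-j_n/n$. It follows that

$$\int\Xi_1f_2^0=\tfrac76j_1,\qquad\int\Xi_2h_2^0=\tfrac56j_1,\qquad\int\Upsilon_2h^0=\tfrac13j_1 .$$

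Equating the two expressions requires $7\Delta_{-2}+2\Delta_1+5\Delta_2=o(\zeta)$. But to leading order this sum is $-24\zeta$ as $\omega\to1$, and $2\zeta$ as $\omega\to\infty$. The contradiction shows that $C$ has at most finitely many zeros in the two intervals. Together with Theorem 2, this proves Theorem 3. ∎

## 4. Conclusion

For weak dissipation and $\sigma\gamma_2>0$, we have found the full stability region of the exact pulses in the semilinear GL model. It is bounded by the background instability, the fold, and the amplification of one internal mode. No drift instability occurs, and no unstable eigenvalue emerges from the continuous spectrum. To leading order, the borders depend only on $\gamma_0|\gamma_2|/\gamma_1$ and $\Gamma|\gamma_2|/\gamma_1$, so one diagram covers all small filtering strengths.

Breathers bifurcate from a stable pulse for every $\omega\in[1.8,2.5]$. They cannot do so for very small or very large pulses. The latter fact is consistent with the termination of the Hopf line seen in [5]. For all but finitely many $\omega\in[1.8,2]$, the breathers are asymptotically stable near onset, and their amplitude is set by the balance between gain and second-harmonic radiation.

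The proofs give no explicit upper bound on $\varepsilon$. At $\omega\approx2.5$, the frequency of the Hopf point examined in detail in [5], the second harmonic falls in a gap. Formula (20) does not apply there, so the supercritical character of that particular bifurcation still rests on the simulations. Bound states of breathers and the random walk above the background threshold are not treated here.

## References

[1] B. A. Malomed and H. G. Winful, Phys. Rev. E 53, 5365 (1996).

[2] J. Atai and B. A. Malomed, Phys. Lett. A 246, 412 (1998).

[3] W. J. Firth and P. V. Paulau, Eur. Phys. J. D 59, 13 (2010).

[4] P. V. Paulau, D. Gomila, P. Colet, B. A. Malomed and W. J. Firth, arXiv:1102.1595.

[5] H. Sakaguchi and B. A. Malomed, Physica D 147, 273 (2000); arXiv:nlin/0009012.

[6] T. Kapitula and B. Sandstede, Physica D 124, 58 (1998).

[7] L. Bengel and B. de Rijk, arXiv:2608.14077.

[8] J. Zweck, Y. Latushkin, J. L. Marzuola and C. K. R. T. Jones, arXiv:2005.09176.

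[9] N. V. Alexeeva, I. V. Barashenkov and D. E. Pelinovsky, Nonlinearity 12, 103 (1999).

[10] P. A. C. Chang and K. Promislow, Nonlinearity 20, 743 (2007).

[11] F. Veerman, Nonlinearity 28, 2211 (2015).

[12] D. E. Pelinovsky, Yu. S. Kivshar and V. V. Afanasjev, Physica D 116, 121 (1998).

[13] M. Coles and S. Gustafson, arXiv:1507.04098.

[14] A. Soffer and M. I. Weinstein, Invent. Math. 136, 9 (1999).

[15] Y. Martel, arXiv:2312.11016.

[16] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981), chapters 5 and 6.

[17] B. Sandstede, A. Scheel and C. Wulff, J. Differential Equations 141, 122 (1997).

[18] N. G. Vakhitov and A. A. Kolokolov, Radiophys. Quantum Electron. 16, 783 (1973).

[19] D. J. Kaup, Phys. Rev. A 42, 5689 (1990).

[20] N. W. Bazley, Phys. Rev. 120, 144 (1960).
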